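\documentclass[a4paper,UKenglish]{llncs}
\usepackage{amsmath,amssymb,xspace}

\spnewtheorem{redrule}{Reduction Rule}{\bfseries}{\itshape}
\spnewtheorem{invariant}{Invariant}{\bfseries}{\itshape}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\VCon}{\textsc{vector connectivity}\xspace}
\newcommand{\containment}{\ensuremath{\mathsf{NP\subseteq coNP/poly}}\xspace}

\title{Tight Kernelization Bounds for the Vector Connectivity Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \VCon problem asks, for an undirected graph with vertex demands in $\{0,\ldots,d\}$, whether there is a set $S$ of at most $k$ vertices to which every other vertex has as many disjoint paths as it demands. Kratsch and Sorge (Algorithmica '17) found a kernel with $c_d\,k$ vertices for every fixed $d$. They give no explicit bound on $c_d$, and the degree of their running time grows with $d$. They also showed that polynomial dependence on $d$ is impossible unless \containment.

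We show that the optimal dependence on $d$ is $2^{(1+o(1))d\log\log d}$. We give a deterministic kernelization to $(\Oh(\log d))^d\,k$ vertices and edges, which runs in polynomial time even when $d$ is part of the input. Conversely, for every $\varepsilon>0$, there is no polynomial-time compression to size $(\log d)^{(1-\varepsilon)d}\,k^{\Oh(1)}$ unless \containment.
\end{abstract}

\section{Introduction}

The \VCon problem asks for a small set of vertices that supplies all other vertices of a network along disjoint routes.
\begin{quote}
\VCon\\
\textbf{Instance:} An undirected graph $G=(V,E)$, demands $\phi\colon V\to\{0,\ldots,d\}$, and an integer $k\geq1$.\\
\textbf{Question:} Does some $S\subseteq V$ with $|S|\leq k$ give every $v\notin S$ at least $\phi(v)$ paths to $S$ that pairwise share only $v$?
\end{quote}
A set $S$ of any size with this path property is called a \emph{solution}. We study how far an instance can be shrunk in polynomial time, in terms of $k$ and $d$. Throughout, $n=|V|$, $d\geq2$, and logarithms are binary.

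\emph{\textbf{Related work.}} Under the name \emph{source location}, Ishii et al.~\cite{IFN} solved the problem for $d\leq3$ and proved it $\mathsf{NP}$-hard for $d=4$. Ishii~\cite{Ishii} gave an $\Oh(d)$-approximation. The present name is due to Boros et al.~\cite{Boros}. Cicalese et al.~\cite{CMR} obtained further hardness results and a description of the solutions as hitting sets.

The best kernelization result that we know of is by Kratsch and Sorge~\cite{KS}. For fixed $d$, they identify at most $d^2k\,2^{d^3+d}$ subgraphs, compute a signature of each in time $n^{\Oh(d^3)}$, and substitute a smallest graph with that signature. The substitutes have size bounded by a computable function of $d$, for which no estimate is given. The same paper excludes kernels of size polynomial in $k+d$ unless \containment, and gives a randomized fixed-parameter algorithm for parameter $k$. It credits the first proof of fixed-parameter tractability to Lokshtanov.

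\emph{\textbf{Our results.}} We give a deterministic kernelization with at most $(c\log d)^d\,k$ vertices and edges, for an absolute constant $c$ (Theorem~\ref{thm:kernel} in Sec.~\ref{sec:kernel}). Its running time is bounded by one polynomial for all $d$. It only sets demands to zero, bypasses vertices, and deletes edges. A deterministic algorithm with running time $(\Oh(\log d))^{dk}+n^{\Oh(1)}$ follows.

We then show that size $(\log d)^{(1-\varepsilon)d}\,k^{\Oh(1)}$ cannot be reached in polynomial time unless \containment (Theorem~\ref{thm:lower} in Sec.~\ref{sec:lower}). Here too, $d$ is part of the input. Thus the exponent $d\log\log d$ is optimal, including its leading constant. In particular, size $2^{\Oh(d)}k^{\Oh(1)}$ is excluded.

\emph{\textbf{Where the logarithm comes from.}} Suppose that a solution vertex cannot be exchanged for another candidate. Then it is the only candidate in an intersection of minimum-cut sides, where all the cuts lead towards the same set, namely the rest of the solution. In Sec.~\ref{sec:redundant} we descend through nested subgraphs until we reach candidates for which this is impossible. Only $\Oh(\log d)$ rounds are needed, since the part of the cuts that is still available halves every $\Oh(1)$ rounds. Fewer than $d$ vertices ever stay on the boundary for more than one round. The main cost is to decide in which round each of them leaves it, which gives $(\Oh(\log d))^d$ possibilities. The lower bound stores information in the same way, in the levels at which about $d$ vertices lose contact with a branch of a tree.

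Several tools come from earlier work. We use the demand reduction of~\cite{KS} and its device of forced pendant vertices. Marking against closest cuts and bypassing one vertex at a time follow Kratsch and Wahlstr\"om~\cite{KW}, although we need no matroid representations. Uncrossing minimum cuts towards a common set is standard in connectivity augmentation (see~\cite{Nutov}). Lemma~\ref{lem:traces} adapts an argument of Mader~\cite{Mader}, and Lemma~\ref{lem:cover} uses important separators~\cite{Marx} in the manner of Marx and Razgon~\cite{MR}.

\section{Preliminaries}\label{sec:prelim}

We write $[i]=\{1,\ldots,i\}$. For $X\subseteq V$, let $N(X)$ and $N[X]$ be its open and closed neighborhoods, and let $f(X):=|N(X)|$. A vertex set is \emph{connected} if it induces a connected graph. We use the standard inequalities
\begin{align}
f(X)+f(Y)&\geq f(X\cap Y)+f(X\cup Y),\label{eq:sub}\\
f(X)+f(Y)&\geq f(X\setminus N[Y])+f(Y\setminus N[X]).\label{eq:posi}
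\end{align}
For $v\notin A$, let $\kappa(v,A)$ be the maximum number of paths from $v$ to $A$ that pairwise share only $v$. By Menger's theorem, it is the minimum of $f(X)$ over $v\in X\subseteq V\setminus A$. By~\eqref{eq:sub}, there is a unique inclusionwise minimal minimizer $R(v,A)$. It is connected and can be found by a flow computation. All its proper subsets that contain $v$ have larger neighborhoods.

Vertices of positive demand are \emph{terminals}, and $T$ is the set of terminals. A set $X$ is \emph{deficient}, with \emph{witness} $v\in X$, if $f(X)<\phi(v)$. The solutions are exactly the sets that meet all deficient sets (cf.~\cite{CMR}).

\begin{proposition}[{\cite[Sec.~3]{KS}}]\label{prop:ks}
In polynomial time one can set some demands to zero, without changing the solutions, and find for each remaining terminal $v$ a connected deficient set $Y_v$ with witness $v$, such that every vertex lies in at most $d^2$ of the sets $Y_v$.
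\end{proposition}

The last assertion is the counting step of~\cite{KS}. They show that if $\phi(u)=\phi(v)=i$ for distinct $u,v$ and $Y_u$ meets $Y_v$, then $u\in N(Y_v)$ or $v\in N(Y_u)$. So at most $2i-1$ sets for demand $i$ share a vertex. In particular, a yes-instance has $|T|\leq d^2k$ after this reduction.

Our kernelization will bypass a vertex $y$, after which $y$ cannot be used in cuts. To prepare for this, let $y\in(V\setminus T)\cup\{\bot\}$, where $\bot$ is a dummy symbol. Call $X$ \emph{$y$-free} if $y\notin N(X)$. Unions, intersections, and connected components of $y$-free sets are $y$-free. A $y$-free set $X\ni v$ is \emph{$y$-closest to $v$} if $f(X)<d$ and every $y$-free $Y$ with $v\in Y\subsetneq X$ has $f(Y)>f(X)$.

The vertex $y$ will be chosen last. Our subroutines therefore \emph{protect} a few vertices, and their guarantees hold for all unprotected $y$ simultaneously.

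\begin{lemma}\label{lem:closest}
Let $X$ be $y$-closest to $v$. Let $A\subseteq A'\subseteq V\setminus\{v\}$ satisfy $\kappa(v,A)=\kappa(v,A')$, and let $R=R(v,A')$ be $y$-free. If $X\cap A=\emptyset$, then $X\subseteq R$, and hence $X\cap A'=\emptyset$.
\end{lemma}
\begin{proof}
We have $f(X\cup R)\geq\kappa(v,A)=f(R)$. Thus $f(X\cap R)\leq f(X)$ by~\eqref{eq:sub}, which forces $X\cap R=X$.\qed
\end{proof}

\begin{lemma}\label{lem:mark}
Given $v$, an integer $q\geq1$, and disjoint subsets of $V\setminus\{v\}$, we can in polynomial time mark at most $dq$ of these sets and protect at most $d^2$ vertices so that the following holds. If $y$ is unprotected and a set that is $y$-closest to $v$ meets an unmarked set, then it meets at least $q$ marked sets.
\end{lemma}
\begin{proof}
For $i=1,\ldots,q$, let $U_i$ be the union of the currently unmarked sets. Take $\min\{d,\kappa(v,U_i)\}$ paths from $v$ to $U_i$ sharing only $v$, let $A_i$ be their ends, and mark the sets that meet $A_i$. (Stop early if there are no paths.) For each value below $d$ that $\kappa(v,U_i)$ attains, protect $N(R(v,U_i))$ for the first such $i$.

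Let $X$ be $y$-closest to $v$ and meet a set that stays unmarked. Then $X$ meets every $U_i$. If $X$ missed some $A_i$, then $\kappa(v,U_i)=\kappa(v,A_i)<d$, and Lemma~\ref{lem:closest}, applied with the first union of this value, would give $X\cap U_i=\emptyset$. So $X$ meets a set marked in each iteration.\qed
\end{proof}

\begin{lemma}\label{lem:entry}
Given $v$ and a path avoiding $v$, we can in polynomial time list at most $d$ vertices of the path and protect at most $d^2$ vertices so that the following holds. If $y$ is unprotected and $X$ is $y$-closest to $v$, then the first vertex of the path in $X$, if there is one, is listed.
\end{lemma}
\begin{proof}
Let $A_i$ consist of the first $i$ vertices and let $\kappa_i=\kappa(v,A_i)$. List vertex $i$ if $\kappa_{i-1}<\min\{d,\kappa_i\}$. For each value below $d$ that $\kappa_i$ attains, protect $N(R(v,A_i))$ for the last such $i$. If vertex $i$ is the first one in $X$, then $\kappa_{i-1}\leq f(X)<d$, and Lemma~\ref{lem:closest} excludes $\kappa_i=\kappa_{i-1}$.\qed
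\end{proof}

\section{Finding redundant candidates}\label{sec:redundant}

In this section we show that among sufficiently many candidates for the solution, some can always be exchanged for others. Fix a set $T_0$ of at most $t:=3d^4$ terminals, and a set $Z_0\subseteq V\setminus T$ of
\[
n_0:=\lceil(c_0\log d)^d\rceil
\]
\emph{candidates}. The absolute constant $c_0$ is chosen at the end of the section. The next definition describes the sets that lose their only solution vertex when one vertex is removed from a solution.

\begin{definition}[Configuration]\label{def:conf}
A \emph{configuration} consists of $y\in(V\setminus T)\cup\{\bot\}$, a nonempty set $I\subseteq T_0$, and connected $y$-free sets $X_v\ni v$ with $f(X_v)<d$ for $v\in I$. We require that every $v\in I$ and every $y$-free $Y$ with $v\in Y\subseteq\bigcup_{u\in I}X_u$ satisfy
\begin{equation}\label{eq:conf}
f(Y)\geq f(X_v),\quad\text{with equality only if }Y\supseteq X_v.
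\end{equation}
Write $X_J:=\bigcap_{v\in J}X_v$ for $\emptyset\neq J\subseteq I$, and $W:=X_I$. The configuration \emph{isolates} a set $A$ if $\emptyset\neq(W\cap Z_0)\setminus\{y\}\subseteq A$.
\end{definition}

Each $X_v$ is $y$-closest to $v$. Call a set \emph{clean} if it avoids $y$ and all sets $N(X_v)$. This excludes at most $td$ vertices. A clean connected set that meets $N[X_v]$ lies inside $X_v$.

\begin{lemma}\label{lem:intersect}
Consider a configuration and a set $O\subseteq\bigcap_{v\in I}N[X_v]$. Define $f_O(Y):=|(N(Y)\cup O)\setminus Y|$. Then $f_O(Y\cap X_J)\leq f_O(Y)$ for all $J$ and all $y$-free $Y\subseteq\bigcup_{v\in I}X_v$. In particular, $f(X_J)<d$ and $|O\setminus W|<d$.
\end{lemma}
\begin{proof}
The function $f_O(Y)=|N[Y]\cup O|-|Y|$ is submodular, and it agrees with $f$ on supersets of $X_v$. By~\eqref{eq:conf} we have $f_O(Y\cup X_v)\geq f_O(X_v)$, and so $f_O(Y\cap X_v)\leq f_O(Y)$. Iterate this over $v\in J$. Taking $Y=X_v$ for some $v\in J$ gives the last two bounds.\qed
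\end{proof}

Our algorithm maintains the set $F$ of protected vertices, a set $O$ of \emph{old} vertices, a set $K\subseteq V\setminus(T_0\cup O)$, and an integer $r\in[d]$. Initially $F=O=\emptyset$, $K=V\setminus T_0$, and $r=d$. A configuration is \emph{bad} if $y\notin F$ and it isolates $K$. Since $K$ only shrinks and $F$ only grows, a bad configuration was bad at all earlier times. Define
\[
\partial X:=N(X\cap K)\setminus(X\cup O).
\]

\begin{invariant}\label{inv:cut}
Every bad configuration has the following properties.
\begin{enumerate}
\item[(a)] $O\subseteq N[X_v]$ for all $v\in I$, and $O\cap W=\emptyset$.
\item[(b)] There is a \emph{pivot} $u\in I$ such that $|\partial X_J|\leq r$ whenever $u\in J\subseteq I$.
\end{enumerate}
\end{invariant}

This holds initially by Lemma~\ref{lem:intersect}. Shrinking $K$ and enlarging $O$ preserve~(b).

We will fix a number $\beta=d^{\Oh(1)}$ with $2|F|\leq\beta$ throughout. The algorithm \emph{stops} once it has a set $Z_1\subseteq K\cap Z_0$ of size at least $\beta$ that no bad configuration isolates.

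\paragraph{Reasons to stop.}
A \emph{region} is a connected subset of $K$ that contains a candidate. In a \emph{family} of regions, the members are always pairwise disjoint. To \emph{$q$-mark} a family, we apply Lemma~\ref{lem:mark} for every $v\in T_0$. This marks at most $tdq$ regions and protects at most $td^2$ vertices.

For an integer $e\geq1$, a family is \emph{$e$-rigid} if the following holds for every bad configuration, every pivot $u$, and every $J\ni u$: the set $X_J$ meets at most $e$ members or contains all but at most $e$ members. Put $\sigma(e):=2t^2de+\beta$.

\begin{lemma}\label{lem:rigid}
Given an $e$-rigid family of at least $\sigma(e)$ regions, the algorithm can stop.
\end{lemma}
\begin{proof}
We $2te$-mark the family and let $Z_1$ consist of the candidates in unmarked regions. Then $|Z_1|\geq\beta$. Suppose that a bad configuration, with pivot $u$, isolates $Z_1$. Every $X_v$ meets at least $2te$ marked regions. So $X_u$ contains all but $e$ regions. Hence each $X_u\cap X_v$ meets more than $e$ regions, and therefore contains all but $e$. Thus $W$ contains all but $te$ regions, including at least two marked ones. One of these avoids $y$, a contradiction.\qed
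\end{proof}

The \emph{trace} of a region $A$ on a vertex set $Q$ is $N(A)\cap Q$.

\begin{lemma}\label{lem:traces}
The algorithm can stop if it has one of the following:
\begin{enumerate}
\item a family of $\sigma(td)$ regions with the same neighborhood;
\item a set $Q\subseteq V\setminus O$ and a family of $d|Q|^2+(|Q|+1)\,\sigma(2^r+d)$ regions that avoid $Q$ and have distinct traces on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, suppose that $X_J$ meets a member $A$. For $v\in J$, the set $X_v$ is connected and contains $v\notin A$, so it meets $N(A)$. Hence $X_J$ contains every clean member, and the family is $td$-rigid.

In the second case, define a graph $\Gamma$ on $Q$ by joining two vertices if at least $d$ traces contain both. Keep the regions whose traces are cliques of $\Gamma$. At most $d|Q|^2$ regions are lost.

Starting from $Q$, recursively split any set $Q'$ with $|Q'|\geq r+2$ for which $\Gamma[Q']$ can be disconnected by deleting at most $r$ vertices. After padding the separator, we can write $Q'=Q_1\cup Q_2$ with $|Q_1\cap Q_2|=r<|Q_1|,|Q_2|$, such that every clique in $Q'$ lies in $Q_1$ or in $Q_2$. A split preserves the sum of the positive numbers $|Q'|-r$. So we end with at most $|Q|+1$ sets.

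Put $e=2^r+d$. Some final set $Q^*$ contains the traces of a subfamily $\A$ of at least $\sigma(e)>2^{r+1}$ regions. Thus $|Q^*|\geq r+2$, and $\Gamma[Q^*]$ stays connected when at most $r$ vertices are deleted. We show that $\A$ is $e$-rigid.

Let $X=X_J$, where $J$ contains a pivot. Call a member of $\A$ exceptional if it meets $N(X)$ or its trace lies in $\partial X$. There are at most $e$ such members. Suppose that $X$ meets a nonexceptional member. Then $X$ contains it, and also contains the vertices of its trace outside $\partial X$. So $X\cap Q^*\neq\emptyset$. If $x\in X$ and $xx'$ is an edge of $\Gamma$, then one of the $d$ regions adjacent to both $x$ and $x'$ avoids $N(X)$ and thus lies in $X$. Hence $x'\in X\cup\partial X$. Since $\Gamma[Q^*\setminus\partial X]$ is connected, $Q^*\setminus\partial X\subseteq X$. Therefore $X$ contains all nonexceptional members.\qed
\end{proof}

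\begin{lemma}\label{lem:separator}
There is a number $s=\Oh(\beta)+d^{\Oh(1)}$ with the following property. Given $A\subseteq K$, in polynomial time the algorithm can either stop or find $D(A)\subseteq A$ with $|D(A)|\leq s$ such that every component of $G[A\setminus D(A)]$ has at most half of the candidates of $A$.
\end{lemma}
\begin{proof}
Let $\nu=|A\cap Z_0|$ and $m=32t^2d^2$. If $\nu\leq4\max\{m,\beta\}$, return $A\cap Z_0$. Otherwise start with $D=\emptyset$, and iterate as follows while a component $C$ of $G[A\setminus D]$ has more than $\nu/2$ candidates.

Walk around a spanning tree of $C$, traversing each edge twice. Cut the resulting vertex sequence into $m$ consecutive blocks that divide the first visits to candidates as evenly as possible. The candidates first visited in a block form its \emph{share}. Each share has size between $\nu/(4m)$ and $2\nu/m$.

Add to $D$ the set $D'$ of vertices that occur in at least three blocks. We have $|D'|\leq m$, because for each block at most one vertex occurs before, within, and after it. Indeed, two such vertices would give a subsequence $x,x',x,x'$, and some edge would be traversed three times. Next, test whether some two shares can be separated in $G$ by fewer than $d$ vertices, possibly taken from the shares. If so, add the vertices of this separator that lie in $A$ to $D$, and call the iteration successful.

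After a successful iteration, each remaining component of $C$ misses a whole share. So there are at most $2m$ successful iterations. If there are fewer than $d$ unsuccessful ones, we finish with $|D|\leq(2m+d)(m+d)$.

Otherwise consider the component $C$ of the $d$th unsuccessful iteration, and view its candidates as singleton regions. The sets $D'$ of different iterations are disjoint and $f(X_J)<d$. So, for any $X_J$, some unsuccessful iteration has $D'\cap N(X_J)=\emptyset$. At most $2d$ blocks of that iteration meet $N(X_J)$. Each other block lies inside $X_J$ or outside $N[X_J]$. Both kinds cannot occur, since the iteration was unsuccessful. Its shares cover our singletons, so these form an $e$-rigid family for $e=\lfloor4d\nu/m\rfloor$. Since $\sigma(e)\leq\nu/4+\beta\leq\nu/2$, Lemma~\ref{lem:rigid} applies.\qed
\end{proof}

From now on, we assume that none of our applications of these lemmas stops the algorithm.

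\paragraph{Finding many large regions.}
The algorithm works in rounds. Put
\[
\gamma:=10^4,\qquad L:=2\gamma(\lfloor\log d\rfloor+1)+1,\qquad h:=\lfloor\log n_0\rfloor+1.
\]
Split $N(K)$ into $B:=N(K)\cap O$ and $P:=N(K)\setminus O$. We maintain two more numbers $\lambda$ and $\theta$, initially $\lambda=L$ and $\theta=n_0/L^d$.

\begin{invariant}\label{inv:size}
We have $|O|<d$, $|P|\leq sh+t$, and $|K\cap Z_0|\geq\theta\,\lambda^{|B|}L^{d-|O|}$.
\end{invariant}

Let $p=d^{\Oh(1)}$ be a threshold specified below. Choose $M=2^r(d\log n_0)^{\Oh(1)}$ to be at least $s$, $2hd$, $2(p+d)$, and the product of the two thresholds in Lemma~\ref{lem:traces} for $|Q|=2sh+t$. Each round replaces $\lambda$ by $\lambda-2$ and $\theta$ by $\theta/M^6$. We verify in Lemma~\ref{lem:main} that the new values always satisfy $\lambda\geq1$ and $\theta\geq\beta$.

For the current round let $\eta:=\theta M^{-6}L^{d-|O|}$. Call $A\subseteq K$ \emph{heavy} if
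\[
|A\cap Z_0|\geq\eta\,(\lambda-2)^{|N(A)\cap B|}.
\]
For $0\leq i\leq|B|$, put $\Delta_i:=\lambda^{|B|}/(\lambda-1)^i\geq1$. By the binomial theorem, $B$ has at most $\Delta_i$ subsets of size at least $i$.

\begin{lemma}\label{lem:heavy}
We can find $i$ and a family of at least $M^3\Delta_i$ pairwise nonadjacent heavy regions, all with the same trace on $P$, such that each member $A$ has $|N(A)\cap B|=i$ and $|N(A)\cap K|\leq sh$.
\end{lemma}
\begin{proof}
Build a tree with root $K$ in which the children of $A$ are the components of $G[A\setminus D(A)]$ that contain candidates. It has at most $h$ levels. Nodes on one level are disjoint and nonadjacent. Every neighbor of a node lies in $B\cup P$ or in the separator of an ancestor. In particular, at most $sh$ of the neighbors lie in $K$.

Fix a node $A$, and let $Q$ be the union of $P$ with the separators of $A$ and of its ancestors. By Lemma~\ref{lem:traces}, at most $M$ children of $A$ have any given trace $B'\subseteq N(A)\cap B$ on $B$. So the number of candidates in $D(A)$ and in the nonheavy children of $A$ is at most
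\[
s+M\eta\sum_{B'\subseteq N(A)\cap B}(\lambda-2)^{|B'|}\leq2M\eta\,(\lambda-1)^{|N(A)\cap B|}.
\]
The root is heavy, so every candidate in $K$ is counted here for some heavy node $A$. There are at least $M^6\eta\lambda^{|B|}$ such candidates. Hence
\[
\sum_{A\text{ heavy node}}(\lambda-1)^{|N(A)\cap B|}\geq\tfrac12M^5\lambda^{|B|}.
\]
There are at most $hd\leq M/2$ choices of a level and of $i=|N(A)\cap B|$. One choice gives at least $M^4\Delta_i>1$ heavy nodes. These differ from the root and are therefore regions. By Lemma~\ref{lem:traces} they have at most $M$ traces on $P$, and we take the most frequent one.\qed
\end{proof}

Let $a:=\lceil r/16\rceil$. Two nonadjacent regions are \emph{linked} if $G[K]$ contains $a$ paths between them that are disjoint outside these two regions.

\begin{lemma}\label{lem:cases}
We can find one of the following.
\begin{description}
\item[Wide case:] $p$ pairwise linked regions from the family of Lemma~\ref{lem:heavy}.
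\item[Narrow case:] a family of $p$ regions $A^\circ$ with the same set $N(A^\circ)\setminus K$, each of which has $|N(A^\circ)\cap K|\leq4(a-1)$ and contains a region from the family of Lemma~\ref{lem:heavy}.
\end{description}
\end{lemma}
\begin{proof}
We maintain disjoint \emph{pieces} $Y\subseteq K$, starting with $K$ alone, and discard some of the regions from Lemma~\ref{lem:heavy}. Each surviving region lies in a piece, and each piece contains a surviving region.

Suppose that a piece $Y$ contains surviving regions $A,A'$ that are not linked. Choose $C\subseteq K\setminus(A\cup A')$ with $|C|\leq a-1$ that separates them in $G[K]$. Let $U$ be the component of $G[K\setminus C]$ containing $A$. Replace $Y$ by $Y\cap U$ and $Y\setminus(U\cup C)$, and discard the regions in $Y$ that meet $C$. A vertex of $K\setminus C$ can be in the neighborhood of at most one new piece, and only if it was in $N(Y)$. So $\sum_Y|N(Y)\cap K|$ grows by at most $2(a-1)$.

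Repeat this as long as possible, and let $\ell$ be the final number of pieces. If a piece contains $p$ surviving regions, we have the wide case. Otherwise $\ell(p+a)\geq M^3\Delta_i$. At least $\ell/2\geq M^2\Delta_i$ pieces have at most $4(a-1)$ neighbors in $K$. In each of them take a component $A^\circ$ that contains a surviving region. These components have at most $M$ traces on $P$ by Lemma~\ref{lem:traces}. Their traces on $B$ have size at least $i$, so there are at most $\Delta_i$ of those. Thus $M\geq p$ components agree in both traces.\qed
\end{proof}

\paragraph{Completing a round.}
Let $\A$ be the family from Lemma~\ref{lem:cases}. In the wide case, let $P^\circ$ be the common trace of its members on $P$. In the narrow case, let $P^\circ$ be their common trace on $B\cup P$. We $(td+1)$-mark $\A$ and call the marked regions \emph{probes}.

\begin{lemma}\label{lem:probes}
Suppose that a configuration with $y\notin F$ isolates an unmarked member of $\A$. Then every $X_v$ contains a clean probe, but $W$ contains none. Moreover, $P^\circ\subseteq N[X_v]$ for all $v\in I$, and $X_u\cap P^\circ=\emptyset$ for some $u\in I$.
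\end{lemma}
\begin{proof}
Each $X_v$ meets $td+1$ probes and so contains a clean one. This gives $P^\circ\subseteq N[X_v]$. A clean probe inside $W$ would contradict isolation. If every $X_v$ met $P^\circ$, then every clean probe would lie in $W$.\qed
\end{proof}

In a \emph{narrow round}, choose an unmarked $A^\circ\in\A$, and let $A\subseteq A^\circ$ be a region from Lemma~\ref{lem:heavy}.

In a \emph{wide round}, fix $a$ linking paths for every ordered pair of distinct probes, directed from the first probe to the second. A \emph{position} is one of these paths together with a vertex on it. The first position of a path has \emph{rank} $0$. For $i=0,1,2$, for each position of rank at most $i$, and for each $v\in T_0$, apply Lemma~\ref{lem:entry} to the subpath from this position to the end. The listed positions that have no rank yet get rank $i+1$. The vertices of all ranked positions, and their predecessors on the paths, are \emph{landmarks}. The number of probes and landmarks is bounded by a polynomial in $d$ that does not depend on $p$, and we take $p$ to be larger than this bound. Choose an unmarked $A\in\A$ without landmarks.

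In both cases we set $K:=A$ and $O:=O\cup P^\circ$, and update $\lambda$ and $\theta$. Lemma~\ref{lem:probes} gives Invariant~\ref{inv:cut}(a). If now $|O|\geq d$, then there is no bad configuration by Lemma~\ref{lem:intersect}, and we stop with $Z_1=A\cap Z_0$. This set is large enough, since $|Z_1|\geq\eta\geq\beta$.

Otherwise Invariant~\ref{inv:size} is preserved. All neighbors of $A$ outside the previous $K$ are now old, so the new $P$ has size at most $sh$. The bound on the candidates holds because $A$ is heavy: each newly old vertex lowers the exponent of $L$ by one and raises the exponent of $\lambda\leq L$ by at most one.

A wide round leaves $r$ unchanged, so it preserves Invariant~\ref{inv:cut}(b). In a narrow round we also protect $N(A^\circ)$, which has at most $5d$ vertices, and then decrease $r$ as follows.

\begin{lemma}\label{lem:narrow}
After a narrow round with $a=1$, no bad configuration exists. After a narrow round with $a>1$, Invariant~\ref{inv:cut}(b) holds with $r$ replaced by $8(a-1)<r/2$.
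\end{lemma}
\begin{proof}
Take a bad configuration and $u\in I$ with $X_u\cap P^\circ=\emptyset$. Let $C=N(A^\circ)\setminus P^\circ$, so that $|C|\leq4(a-1)$. We have $u\notin N[A^\circ]$, because $A^\circ\cup C$ avoids $T_0$. The connected set $X_u$ meets $A^\circ$ and thus meets $C$. This is impossible for $a=1$.

The set $Y=X_u\setminus N[A^\circ]$ contains $u$ and satisfies $N(Y)\subseteq(N(X_u)\setminus A^\circ)\cup C$. It is $y$-free, so $f(Y)\geq f(X_u)$. This gives $|N(X_u)\cap A^\circ|\leq|C|$. Consequently, the $y$-free set $U=X_u\cap A^\circ$ has $f_O(U)\leq|O|+2|C|$. For $J\ni u$, Lemma~\ref{lem:intersect} gives the same bound for $U\cap X_J=X_J\cap A^\circ$. This set avoids $O$, and hence
\[
|\partial X_J|\leq|N(X_J\cap A^\circ)\setminus O|\leq2|C|\leq8(a-1).
\]
Thus $u$ is a pivot for the new value of $r$.\qed
\end{proof}

Wide rounds make progress too: each of them forces cuts to spend vertices outside the next set $K$.

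\begin{lemma}\label{lem:wide}
After $\gamma$ consecutive wide rounds, no bad configuration exists.
\end{lemma}
\begin{proof}
Suppose that one does. Let its pivot $u$ and the operator $\partial$ refer to the state before the first of these rounds. Lemma~\ref{lem:probes} applies to each of the rounds.

An \emph{$i$-system} is a set of positions obtained as follows. For each round, choose an ordered pair of distinct clean probes, and at most one position of rank at most $i$ on each of its $a$ paths. A position \emph{enters} $X_v$ if it lies in $X_v$ and has a predecessor outside $X_v$. We first observe:
\begin{quote}
$(*)$ Let $u\in J\subseteq I$. If each position of a system lies in $X_J$ and enters some $X_v$ with $v\in J$, then the system has at most $r$ positions.
\end{quote}
Indeed, the predecessors belong to $\partial X_J$, so it suffices to see that they are distinct. They lie in sets $N(X_v)$, and so outside the clean probes. Thus they are distinct within a round. They are distinct across rounds because each round continues in a set without its landmarks.

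For a system $\Sigma$ and $v\in I$, let $\Sigma_v$ be the set of its positions outside $X_v$. If $\Sigma$ is an $i$-system with $i\leq2$, then there is an $(i+1)$-system of at least $|\Sigma_v|$ positions that all enter $X_v$. To build it, consider a round and its chosen pair $(A,A')$. If $A'\subseteq X_v$, move each position of $\Sigma_v$ forward to the first vertex in $X_v$. Otherwise $A'$ is disjoint from $X_v$. Then choose a clean probe $A''\subseteq X_v$, and take the first vertex in $X_v$ on each of the $a$ paths of $(A',A'')$. Lemma~\ref{lem:entry} bounds the ranks in both cases.

For $v=u$, this construction and $(*)$ show that $|\Sigma_u|\leq r$ for every $2$-system $\Sigma$. Now let $\Sigma$ be a $1$-system, let $v\in I$, and build the $2$-system that enters $X_v$. At most $r$ of its positions lie outside $X_u$. By $(*)$ with $J=\{u,v\}$, at most $r$ lie inside $X_u$. So $|\Sigma_v|\leq2r$.

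For each round $j$, choose a clean probe and $v_j\in I$ such that $X_{v_j}$ misses this probe. Choose a second clean probe inside $X_{v_j}$. On each of the $a$ paths from the first probe to the second, take the first vertex in $X_{v_j}$. This defines a $1$-system $\Sigma$.

Select a set $H$ of $17$ rounds uniformly at random, and let $J=\{u\}\cup\{v_j\mid j\in H\}$. No position of round $j$ belongs to $\Sigma_{v_j}$. So the expected number of positions of $\Sigma$ from rounds in $H$ that lie outside $X_J$ is at most
\[
r\cdot\frac{17}{\gamma}+\gamma\cdot2r\cdot\Bigl(\frac{17}{\gamma}\Bigr)^2=\frac{595r}{\gamma}<a.
\]
For some $H$, more than $16a\geq r$ of these $17a$ positions therefore lie in $X_J$. This contradicts $(*)$.\qed
\end{proof}

Whenever one of the last two lemmas excludes all bad configurations, we stop with $Z_1=K\cap Z_0$. We arrive at the result of this section.

\begin{lemma}\label{lem:main}
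For a sufficiently large absolute constant $c_0$, we can compute in polynomial time a nonempty set $Z_1\subseteq Z_0$ and a set $F\subseteq V$ with $|F|\leq|Z_1|/2$ such that no configuration with $y\notin F$ isolates $Z_1$.
\end{lemma}
\begin{proof}
Each value of $r$ is used in at most $\gamma$ rounds, and $r$ at least halves whenever it changes. So there are at most $\gamma(\lfloor\log d\rfloor+1)$ rounds, which keeps $\lambda\geq1$. The values of $r$ in all rounds sum to at most $2\gamma d$.

The number of vertices protected in a round, or on stopping, is bounded by a polynomial in $d$ that depends on neither $\beta$ nor $c_0$. So we can fix $\beta=d^{\Oh(1)}$ with $2|F|\leq\beta$. Finally, at all times,
\[
\theta\geq\frac{n_0}{L^d\,2^{12\gamma d}\,(d\log n_0)^{\Oh(\log d)}}\geq\frac{c_0^{\,d}}{(2\log c_0)^{\Oh(d)}},
\]
with absolute hidden constants. This is at least $\beta$ for all $d\geq2$ if $c_0$ is large enough. All steps consist of polynomially many graph searches and flow computations.\qed
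\end{proof}

\section{Linear kernelization}\label{sec:kernel}

In this section we use redundant candidates to shrink the graph. We assume that Proposition~\ref{prop:ks} has been applied and that $T\neq\emptyset$.

A \emph{$y$-solution} is a subset of $V\setminus\{y\}$ that meets all $y$-free deficient sets. Thus the $\bot$-solutions are the solutions. An inclusionwise minimal $y$-free deficient set is connected, and it is $y$-closest to each of its witnesses. We first show that only few terminals matter for any one vertex.

\begin{lemma}\label{lem:local}
In polynomial time we can protect $\Oh(d^2|T|)$ vertices and compute a set $T'\subseteq T$ and sets $R_v\ni v$ with $f(R_v)<d$ for $v\in T'$, such that:
\begin{enumerate}
\item If $y$ is unprotected and $X$ is a minimal $y$-free deficient set with witness $v$, then $v\in T'$ and $X\subseteq R_v$.
\item We can partition $V$ into at most $|T|$ classes, each meeting at most $t$ of the sets $R_v$.
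\end{enumerate}
\end{lemma}
\begin{proof}
Protect $N(Y_u)$ for all $u\in T$. Let $X$ be as in the first statement. For each $u\in X\cap T$, either $Y_u\subseteq X$, and then $Y_u=X$ by minimality, or $Y_u$ meets $N(X)$. Proposition~\ref{prop:ks} gives $|X\cap T|\leq d^2+(d-1)d^2=d^3$.

For each $v\in T$, apply Lemma~\ref{lem:mark} with $q=d^3$ to the singletons of $T\setminus\{v\}$, and let $T_v$ be the set of unmarked ones. If $\kappa(v,T_v)<d$, put $v$ into $T'$, let $R_v=R(v,T_v)$, and protect $N(R_v)$. A set $X$ as above with witness $v$ must avoid $T_v$, or it would contain more than $d^3$ terminals. So the first statement follows from Lemma~\ref{lem:closest}.

Each $N[R_v]$ contains fewer than $d^4+d$ terminals other than $v$. If $u\notin N[R_v]$ and $v\notin N[R_u]$, then~\eqref{eq:posi} and minimality give $R_u\cap R_v=\emptyset$. Hence every subgraph of the intersection graph of the sets $R_v$ has average degree below $2(d^4+d)\leq t$. Order $T'$ so that each $R_v$ meets fewer than $t$ later sets. Assign each vertex to the first set $R_v$ that contains it, and distribute the remaining vertices arbitrarily.\qed
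\end{proof}

\begin{lemma}\label{lem:candidates}
In polynomial time we can compute $Z\supseteq T$ with $|Z|\leq n_0|T|$, and $F^*\subseteq V$ with $|F^*|\leq n/2+\Oh(d^2|T|)$, such that the following holds for all $y\notin F^*\cup T$. For every $y$-solution there is a $y$-solution inside $Z$ that is not larger.
\end{lemma}
\begin{proof}
Start with $Z=V$, and let $F^*$ be the set protected by Lemma~\ref{lem:local}. While some class contains $n_0$ vertices of $Z\setminus T$, take these as $Z_0$, and let $T_0$ consist of the terminals $v$ for which $R_v$ meets the class. Apply Lemma~\ref{lem:main}, remove $Z_1$ from $Z$, and add $F$ to $F^*$. The size bounds follow because the removed sets are disjoint.

Consider one iteration, a $y$-solution $S\subseteq Z$, and $z\in S\cap Z_1$. It suffices to show that $z$ can be dropped or replaced by a vertex of $Z_0\setminus Z_1$. Suppose that $S'=S\setminus\{z\}$ is not a $y$-solution. Consider the minimal $y$-free deficient sets that avoid $S'$. All of them contain $z$. Let $X$ be one of them, with witness $v$, and let $Y\ni v$ be any $y$-free set that avoids $S'$.

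The set $Y\setminus\{z\}$ contains $v$, is $y$-free, and avoids $S$. Therefore
\[
f(Y)\geq f(Y\setminus\{z\})-1\geq\phi(v)-1\geq f(X).
\]
The same bound applies to $X\cup Y$. So if $f(Y)=f(X)$, then $f(X\cap Y)\leq f(X)$ by~\eqref{eq:sub}, and minimality gives $X\subseteq Y$. In particular, distinct sets under consideration have no common witness. Indexed by one witness each, they satisfy~\eqref{eq:conf}. The witnesses lie in $T_0$ by Lemma~\ref{lem:local}.

We thus have a configuration with $z\in W$. It does not isolate $Z_1$, so $W$ contains some $z'\in Z_0\setminus(Z_1\cup\{y\})$. Then $S'\cup\{z'\}$ is a $y$-solution.\qed
\end{proof}

Next we collect enough cuts to test feasibility for subsets of $Z$. Consider the connected sets $C\ni z$ with $v\notin N[C]$. If no such set $C'\supsetneq C$ has $f(C')\leq f(C)$, then $N(C)$ is an \emph{important $z,v$-separator}. At most $4^d$ important $z,v$-separators have size below $d$, and they can be listed in time $4^dn^{\Oh(1)}$~\cite{CLL,MR}.

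\begin{lemma}\label{lem:cover}
In time $4^dn^{\Oh(1)}$ we can compute $Z^+\supseteq Z$ with $|Z^+|\leq2^{\Oh(d)}|Z|$ such that, for $y\notin Z^+$, every $y$-solution inside $Z$ is a solution.
\end{lemma}
\begin{proof}
For $v\in T'$ let $A_v=((Z\cap R_v)\setminus\{v\})\cup N(R_v)$. These sets have total size at most $(t+d)|Z|$. Let $Z^+$ be the union of $Z$, all sets $A_v$, and all important $z,v$-separators of size below $d$ with $z\in A_v$.

Suppose that $S\subseteq Z$ is not a solution. By Lemma~\ref{lem:local} for $\bot$, it misses a deficient subset of some $R_v$ with witness $v$. So $A=(S\cap R_v)\cup N(R_v)\subseteq A_v$ satisfies $\kappa(v,A)<\phi(v)$. The connected set $X=R(v,A)$ is deficient, lies in $R_v$, and misses $S$. It suffices to prove $N(X)\subseteq Z^+$, for then $X$ is $y$-free.

Let $x\in N(X)\setminus A$. Take $f(X)$ paths from $v$ to $A$ that share only $v$. Each contains exactly one vertex of $N(X)$, so the path through $x$ continues outside $N[X]$ to some $z\in A$. Let $C$ be the component of $z$ in $G-N(X)$. Then $x\in N(C)\subseteq N(X)$.

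Among the connected sets $C^*\supseteq C$ with $v\notin N[C^*]$, choose one that minimizes $f(C^*)$ and is maximal subject to this. Then $N(C^*)$ is an important $z,v$-separator of size below $d$. The component of $C^*\setminus N[X]$ that contains $C$ was a possible choice, so $f(C^*\setminus N[X])\geq f(C^*)$. By~\eqref{eq:posi} we get $f(X\setminus N[C^*])\leq f(X)$, and hence $X\cap N[C^*]=\emptyset$. Since $x$ has neighbors in both $X$ and $C^*$, it lies in $N(C^*)\subseteq Z^+$.\qed
\end{proof}

\begin{redrule}\label{rule:bypass}
If there is a vertex $y\notin F^*\cup Z^+$, then make $N(y)$ a clique and delete $y$.
\end{redrule}

\begin{redrule}\label{rule:edge}
If the ends of an edge are joined by $d$ internally disjoint paths that avoid this edge, then delete the edge.
\end{redrule}

\begin{lemma}\label{lem:safe}
Both rules preserve the minimum size of a solution.
\end{lemma}
\begin{proof}
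Let $G'$ result from Rule~\ref{rule:bypass}. By Lemma~\ref{lem:candidates} for $\bot$, the graph $G$ has a minimum solution inside $Z$. It remains a solution in $G'$, since a path through $y$ can use a new edge instead.

Conversely, if $X$ is $y$-free and deficient in $G$, then $N_{G'}(X\setminus\{y\})\subseteq N_G(X)$. So $X\setminus\{y\}$ is deficient in $G'$, and every solution for $G'$ is a $y$-solution for $G$. Lemmas~\ref{lem:candidates} and~\ref{lem:cover} turn it into a solution for $G$ that is not larger.

Rule~\ref{rule:edge} does not change the components of $G-C$ for any $C$ with $|C|<d$. By Menger's theorem it does not change the solutions.\qed
\end{proof}

\begin{theorem}\label{thm:kernel}
There is an absolute constant $c$ and a deterministic algorithm that, in time $n^{\Oh(1)}$ independently of $d$, either decides an instance of \VCon or returns an equivalent instance with at most $(c\log d)^d\,k$ vertices and edges. The new instance has the same $k$, and its demands are at most $d$.
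\end{theorem}
\begin{proof}
While $n>4^d$, proceed as follows. Apply Proposition~\ref{prop:ks}. Accept if $T=\emptyset$ and reject if $|T|>d^2k$. Otherwise compute $F^*$ and $Z^+$ and apply Rule~\ref{rule:bypass} once, leaving the loop if it does not apply. Finally, apply Rule~\ref{rule:edge} exhaustively.

\emph{Correctness and runtime.} All steps are safe by Proposition~\ref{prop:ks} and Lemma~\ref{lem:safe}. There are at most $n$ iterations. Each takes polynomial time, because $4^d<n$.

\emph{Size.} On leaving the loop, either $n\leq4^d$ or
\[
n\leq|F^*|+|Z^+|\leq n/2+2^{\Oh(d)}n_0k.
\]
In both cases $n\leq(\Oh(\log d))^dk$. Rule~\ref{rule:edge} applies to every edge of a $(d+1)$-connected subgraph. By Mader's theorem~\cite{Mader}, a graph without such a subgraph has average degree below $4(d+1)$. This bounds the number of edges.\qed
\end{proof}

The kernel can be written with $(\Oh(\log d))^d\,k\log(2k)$ bits. Trying all its vertex subsets of size at most $k$ gives the following.

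\begin{corollary}
\VCon can be solved deterministically in time $(\Oh(\log d))^{dk}+n^{\Oh(1)}$.
\end{corollary}

\section{Kernelization lower bound}\label{sec:lower}

In this section we encode the disjunction of $\tau$ instances of \textsc{3-coloring} with maximum demand close to $\log\tau/\log\log\log\tau$.

It is convenient to use an auxiliary problem. A \emph{gadget system} is a graph whose vertices are partitioned into a set of \emph{clients} and a number of \emph{gadgets}. No edge joins two clients or two different gadgets. Each gadget $H$ has a budget $m(H)$, and each client $v$ has a requirement $\rho(v)$. A \emph{selection} $S$ consists of exactly $m(H)$ vertices from each gadget $H$. Let $\fl(v,S)$ be the maximum number of paths from $v$ to gadget vertices in $S$ that share only $v$ and avoid all other clients. The selection is \emph{feasible} if $\fl(v,S)\geq\rho(v)$ for all clients $v$.

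We translate a gadget system into an instance of \VCon as follows.
\begin{enumerate}
\item For each gadget $H$, add $m(H)+1$ new clients, its \emph{counters}. They have requirement $m(H)$ and are adjacent to all of $H$.
\item Join two clients if they have neighbors in a common gadget. Let $\delta(v)$ be the number of clients joined to $v$.
\item Attach to each client $v$ a pendant vertex of demand $2$, and give $v$ demand $\rho(v)+\delta(v)+1$. Gadget vertices have demand $0$.
\item Let $k$ be the number of clients plus the sum of the budgets.
\end{enumerate}

\begin{lemma}\label{lem:system}
This instance has a solution of size at most $k$ if and only if the gadget system has a feasible selection.
\end{lemma}
\begin{proof}
Every solution contains all pendant vertices. For a set $S$ containing them and a client $v\notin S$, we have $\kappa(v,S)=1+\delta(v)+\fl(v,S)$. Indeed, $v$ reaches its own pendant vertex and those of its $\delta(v)$ adjacent clients without using gadget vertices. Conversely, on a path from $v$ that contains another client, the first such client is adjacent to $v$.

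So a feasible selection together with the pendant vertices is a solution of size $k$. In the other direction, for each gadget $H$ a solution contains all $m(H)+1$ counters or at least $m(H)$ vertices of $H$. If its size is at most $k$, it must consist of the pendant vertices and a selection. By the formula, this selection is feasible.\qed
\end{proof}

\paragraph{A gadget that stores a set of labels.}
Fix integers $j,x\geq2$ and $b\geq1$. Notation from earlier sections is reused with new meanings. Put
\[
g:=x^j,\qquad L:=(j-1)x,\qquad m_\ell:=(g+1)^{L+1-\ell}\quad(1\leq\ell\leq L+1).
\]
Let $\Omega$ be the set of $b$-tuples of orderings of $\mathbb Z_g$. The \emph{labels} are the elements of $\Lambda:=\Omega^L$. A \emph{pattern of type} $i\in[g]$ is a $b$-tuple $c=(c_1,\ldots,c_b)$ of $i$-element subsets of $\mathbb Z_g$. For $\pi\in\Omega$, the pattern $c^i(\pi)$ consists of the first $i$ elements of each ordering.

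For a set $\mathcal L\subseteq\Lambda$, we build a gadget $H(\mathcal L)$ with budget $m_1$. The prefixes of labels form a rooted tree, in which a prefix of length $\ell-1$ is a node of \emph{level} $\ell$.
\begin{itemize}
\item A node $\nu$ of level $\ell\leq L$ owns a \emph{hub} of $m_{\ell+1}$ vertices. For each pattern, it also owns $m_{\ell+1}$ \emph{helpers} with this pattern and its type.
\item A leaf owns one vertex if it belongs to $\mathcal L$, and none otherwise.
\end{itemize}
Let $V_\nu$ be the set of vertices owned by $\nu$ and its descendants. The hub of $\nu$ is completely joined to the rest of $V_\nu$. The gadget has no other internal edges. It comes with three kinds of clients.

\emph{Guards.} For each $(\alpha,i,e)\in[b]\times[g]\times[j]$, there is an ordered group of $jx$ guards of \emph{type} $i$. All guards are \emph{alive} at the root. At an internal node $\nu$, a pattern $c$ of type $i$ \emph{kills} one guard in each group $(\alpha,i,e)$. This is the $(q+1)$st guard of the group that is alive at $\nu$, where $q$ is the $e$th digit of $(\sum_{z\in c_\alpha}z)\bmod g$ in base $x$. At the child $\nu\pi$, those guards stay alive that are killed by none of $c^1(\pi),\ldots,c^g(\pi)$.

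Each group loses one guard per level, so at least $x$ of its guards are always alive. An ordering of $\mathbb Z_g$ is determined by its partial sums. Hence distinct children of a node have distinct sets of alive guards, all of the same size.

A guard of type $i$ that is alive at an internal node $\nu$ is adjacent to the hub of $\nu$, to the helpers of $\nu$ of types other than $i$, and to the helpers of $\nu$ whose pattern kills it. A guard that is alive at a leaf is adjacent to the vertex of that leaf, if there is one.

\emph{Tags and ports.} For each $\ell\in[L]$ there are the following clients of \emph{level} $\ell$, all adjacent to all hubs of levels at most $\ell$.
\begin{itemize}
\item The tag $(\ell,i)$, for $i\in[g]$, is also adjacent to all helpers of level $\ell$ and type $i$.
\item The tag $(\ell,0)$ is also adjacent to all vertices owned by nodes of levels greater than $\ell$.
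\item The port $(\ell,\alpha,z)$, for $\alpha\in[b]$ and $z\in\mathbb Z_g$, is also adjacent to all helpers of level $\ell$ whose pattern $c$ has $z\in c_\alpha$.
\end{itemize}

A label $\lambda=(\pi^1,\ldots,\pi^L)$ defines requirements $\rho_\lambda$. Let $\mu_\ell:=m_2+\cdots+m_{\ell+1}$, with $\mu_0=0$. Guards require $m_1$, tags of level $\ell$ require $\mu_\ell+m_{\ell+1}$, and the port $(\ell,\alpha,z)$ requires
\[
\mu_\ell+m_{\ell+1}\cdot|\{i\in[g]\mid z\in c^i(\pi^\ell)_\alpha\}|.
\]
All these numbers are at most $m_1$, and only those of the ports depend on $\lambda$.

\begin{lemma}\label{lem:dictionary}
The gadget $H(\mathcal L)$ has a feasible selection for the requirements $\rho_\lambda$ if and only if $\lambda\in\mathcal L$.
\end{lemma}
\begin{proof}
Let $\nu_1,\ldots,\nu_{L+1}=\lambda$ be the path from the root to $\lambda$.

($\Leftarrow$): At each $\nu_\ell$ with $\ell\leq L$, select all helpers with patterns $c^1(\pi^\ell),\ldots,c^g(\pi^\ell)$. Also select the vertex of $\lambda$. Then $V_{\nu_\ell}$ contains exactly $m_\ell$ selected vertices.

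Consider a guard of type $i$ that is alive at $\nu_\ell$. If it is alive at $\nu_{\ell+1}$, it reaches the selected helpers of $\nu_\ell$ of type $i$ through the hub of $\nu_\ell$, and the others directly. Otherwise it is adjacent to all selected helpers of $\nu_\ell$, and it uses this hub to reach the $m_{\ell+1}$ deeper selected vertices. A guard alive at $\lambda$ is adjacent to the leaf vertex. So every guard reaches all $m_1$ selected vertices disjointly.

A tag or port of level $\ell$ gets $\mu_{\ell-1}$ paths through the hubs of $\nu_1,\ldots,\nu_{\ell-1}$ to selected helpers of these nodes. The tag $(\ell,0)$ gets $m_{\ell+1}$ more paths in this way at $\nu_\ell$, and it is adjacent to the deeper selected vertices. The other tags and the ports reach the deeper selected vertices through the hub of $\nu_\ell$. Their remaining paths are edges to selected helpers of $\nu_\ell$.

($\Rightarrow$): Let $S$ be feasible. We prove by induction on $\ell$ that $|S\cap V_{\nu_\ell}|=m_\ell$, and that, using only vertices of $V_{\nu_\ell}$,
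\begin{itemize}
\item every guard alive at $\nu_\ell$ has $m_\ell$ disjoint paths to $S$, and
\item every tag or port $v$ of level at least $\ell$ has $\rho_\lambda(v)-\mu_{\ell-1}$ disjoint paths to $S$.
\end{itemize}
This holds for $\ell=1$. For $\ell=L+1$ it implies that $\lambda$ owns a vertex, as desired.

Assume it for some $\ell\leq L$, and write $\nu=\nu_\ell$, $\pi=\pi^\ell$, and $m=m_{\ell+1}$. At most $m$ paths of a client meet the hub of $\nu$. Each of its other paths is an edge to a helper of $\nu$ or stays in $V_{\nu'}$ for a single child $\nu'$. Every tag of level $\ell$ has $2m$ paths. So $S$ contains at least $m$ helpers of $\nu$ of each type, and at least $m$ vertices below $\nu$. Since $m_\ell=(g+1)m$, all these numbers equal $m$.

Fix $i\in[g]$ and $\alpha\in[b]$, and let $C=c^i(\pi)_\alpha$. Summing the requirements of the ports $(\ell,\alpha,z)$ over $z\in C$ gives
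\[
\sum_c|c_\alpha\cap C|\geq m\sum_{i'=1}^g\min\{i,i'\},
\]
where $c$ runs over the patterns of the selected helpers of $\nu$, with multiplicity. A helper of type $i'$ contributes at most $\min\{i,i'\}$, so each contributes exactly that. In particular, $c_\alpha=C$ for the helpers of type $i$. Thus all selected helpers of $\nu$ of type $i$ have pattern $c^i(\pi)$.

A guard alive at $\nu\pi$ is therefore adjacent to only $(g-1)m$ selected helpers of $\nu$. So $m$ of its paths stay below $\nu$, and each selected vertex below $\nu$ is the end of one of them. If such a vertex lies in $V_{\nu'}$ for a child $\nu'$, then the guard has a neighbor in $V_{\nu'}$ and is alive at $\nu'$. This holds for every guard alive at $\nu\pi$, which forces $\nu'=\nu\pi$.

Hence $|S\cap V_{\nu\pi}|=m$, and the guards have the required paths. Tags and ports of levels greater than $\ell$ are not adjacent to helpers of $\nu$. They lose at most the $m$ paths through the hub, which completes the induction.\qed
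\end{proof}

\paragraph{The composition.}
We use the complementary witness lemma of Dell and van Melkebeek~\cite{DvM}, which builds on Fortnow and Santhanam~\cite{FS}, in the following form. Let $\tau=\tau(s)$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $\tau$ instances of an $\mathsf{NP}$-hard problem, each of size at most $s$, to a string of length $\Oh(\tau\log\tau)$. Suppose also that this string lies in some fixed language exactly if one of the instances is a yes-instance. Then \containment.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless \containment, no polynomial-time algorithm maps the instances of \VCon to equivalent instances, of any fixed problem, with $(\log d)^{(1-\varepsilon)d}\,k^{\Oh(1)}$ bits.
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1$. Fix $j\geq2$ with $(1-\varepsilon)\frac{j+1}{j-1}<1-\varepsilon/2$. Let $G_1,\ldots,G_\tau$ be instances of \textsc{3-coloring}, padded to have vertex set $[s]$. Here $\tau=s^C$ for a constant $C$ chosen below, and $s$ is sufficiently large. Choose
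\[
x=\Bigl\lfloor\frac{\log\log\tau}{(\log\log\log\tau)^2}\Bigr\rfloor,\qquad
b=\Bigl\lceil\frac{\log(\tau+1)}{L\log(g!)}\Bigr\rceil.
\]
Then $\tau<|\Lambda|\leq\tau^{1+o(1)}$ and $m_1=2^{\Oh(x\log x)}=(\log\tau)^{o(1)}$. Fix distinct labels $\lambda_0,\ldots,\lambda_\tau$.

\emph{Construction.} For each pair $e\in\binom{[s]}2$, take a copy of $H(\mathcal L_e)$ with its own clients, where
\[
\mathcal L_e=\{\lambda_0\}\cup\{\lambda_i\mid i\in[\tau],\ e\notin E(G_i)\}.
\]
Guards and tags get the requirements above. Every port gets requirement $m_1$ and $m_1$ private Boolean \emph{supply variables}.

Call an assignment to the supply variables \emph{consistent} if there are a label $\lambda\neq\lambda_0$ and a map $\chi\colon[s]\to[3]$ with the following property. Put $\lambda(e)=\lambda$ if $\chi$ is constant on $e$, and $\lambda(e)=\lambda_0$ otherwise. Then each port $v$ of $H(\mathcal L_e)$ has exactly $m_1-\rho_{\lambda(e)}(v)$ true supply variables.

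Given $\lambda$ and $\chi$, this can be checked in time $(s\log\tau)^{\Oh(1)}$. The Cook--Levin construction therefore gives a CNF formula $\Psi$ of size $(s\log\tau)^{\Oh(1)}$ whose satisfying assignments restrict to exactly the consistent assignments. We may assume that each clause has at most three literals. By the usual cycles of implications between copies of a variable, we may also assume that each variable occurs at most three times.

For every variable of $\Psi$, add a gadget of budget $1$ with two nonadjacent vertices, one for each literal. For every clause, add a client of requirement $1$ adjacent to its literals. Join each port to the positive literals of its supply variables. Finally, translate this gadget system as in Lemma~\ref{lem:system}. There are at most $2^{gb}\leq|\Lambda|$ patterns, so the construction takes polynomial time.

\emph{Correctness.} A selection serves the clause clients exactly if it describes a satisfying assignment of $\Psi$. For corresponding $\lambda$ and $\chi$, the requirements left for $H(\mathcal L_e)$ are $\rho_{\lambda(e)}$. By Lemma~\ref{lem:dictionary}, a feasible selection therefore exists if and only if there are $\lambda\neq\lambda_0$ and $\chi$ such that $\lambda\in\mathcal L_e$ for all monochromatic pairs $e$. Since $s\geq4$, some pair is monochromatic, so $\lambda=\lambda_i$ for some $i\in[\tau]$. The condition then says that $\chi$ is a proper coloring of $G_i$.

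\emph{Size.} We have $bL\log(g!)=(1+o(1))\log\tau$ and $\log(g!)=(1+o(1))gj\log x$. So the number of guards and ports of one gadget $H(\mathcal L_e)$ is
\[
bgj^2x+bgL\leq\Bigl(\frac{j+1}{j-1}+o(1)\Bigr)\frac{\log\tau}{\log x}.
\]
The gadget has $\Oh(m_1)$ tags and counters, and all requirements are at most $m_1$. A variable gadget is adjacent to at most six clients, and a client is adjacent to at most $m_1$ variable gadgets. No client is adjacent to two of the gadgets $H(\mathcal L_e)$. Since $\log x=(1+o(1))\log\log\log\tau$, the maximum demand satisfies
\[
d\leq\Bigl(\frac{j+1}{j-1}+o(1)\Bigr)\frac{\log\tau}{\log\log\log\tau}.
\]
For large $s$ we have $d\leq\log\tau$, and hence $(\log d)^{(1-\varepsilon)d}\leq\tau^{1-\varepsilon/2}$.

Moreover, $k\leq(s\log\tau)^{\Oh(1)}$, with an exponent independent of $C$. The assumed compression thus returns at most $\tau^{1-\varepsilon/2}(s\log\tau)^{\Oh(1)}$ bits. This is $\Oh(\tau)$ if $C$ is large enough, and \containment follows.\qed
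\end{proof}

\section{Conclusion}

We have shown that \VCon has a kernel with $(\Oh(\log d))^d\,k$ vertices and edges, computable in deterministic polynomial time for unrestricted $d$. Unless \containment, the exponent $d\log\log d$ cannot be lowered by any constant factor, even if one allows any polynomial dependence on $k$ and an arbitrary target problem.

The two bounds differ in lower-order terms of the exponent. For example, Theorem~\ref{thm:lower} does not exclude size $(\log d/\log\log d)^d\,k^{\Oh(1)}$. We have also made no attempt to optimize the constant in Theorem~\ref{thm:kernel}, which is very large. A small explicit kernel for the first hard case, $d=4$, would be of interest.

\end{document}
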